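\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Spaces of Particles with Prescribed Multiplicities\\ and the Unstable Scanning Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\sect#1{\bigskip\noindent{\bf\Large #1}\par}
\def\stat#1#2{\noindent{\bf #1}:~{\sl #2}\par}
\def\proof{\noindent{\sc Proof:}~}
\def\za{\hfill$\blacksquare$\par}

\begin{document}
\maketitle

\sect{\S1 Introduction and Statement of Results}

Spaces of particles on a manifold approximate spaces of sections of a bundle over it. This was found by Segal [S1] and McDuff [McD] for distinct points, and by Segal [S2] for divisors with no common point. Kallel [K] brought these examples into one framework, that of {\em particle functors}. His main theorem says that, on a manifold with an end, the scanning map of a particle functor becomes a homology equivalence after infinitely many particles have been added. In [K, Remark 11.10] he predicts an unstable version: scanning should be a homology equivalence in a range that grows with the number of particles.

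The stable theorem has since become part of nonabelian Poincar\'e duality ([Sa], [L], [Mi]), and group completion has been extended to local coefficients ([RW], [MP]). Unstable results are known for particular families: bounded multiplicities [GKY], spaces attached to toric varieties [KY] and, rationally, the spaces of $0$-cycles of [FWW] and [Ho]. In these families any part of an allowed multiplicity is again allowed.

The closest general results are due to Kupers and Miller. In [KM1] they obtain a linear range for one color and bounded multiplicities, on open and closed manifolds. In [KM2] they show that homological stability on $\R^n$, once it is known, passes to oriented open manifolds and gives a scanning theorem on framed closed ones. There the coefficients are constant and the monoid of components is $\N^k$. These results do not say whether an arbitrary particle functor is stable even on $\R^n$.

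We prove the prediction for all particle functors of the first kind whose monoid of components is finitely generated and cancellative. We also show that it is false if either hypothesis is dropped, and that the range need not be linear.

Fix $n\geq2$. A {\em manifold} is smooth, connected, $n$-dimensional and without boundary. It may be closed or open, orientable or not. (For the pairs $(M,N)$ of [K], take the complement of $N\cup\partial M$.) Let $A\subset\N^k$ be any set containing $0$, and call its nonzero elements {\em labels}. Define
$$P(M)=P_A(M)\subset\coprod_{d\in\N^k}SP^{d_1}(M)\times\cdots\times SP^{d_k}(M)$$
to be the subspace of sums $\sum a_lx_l$ with the $x_l$ distinct and each $a_l$ a label. Write $P^d(M)$ for the part of multidegree $d$. The $P_A$ are the particle functors of the first kind of [K, 3.1] that allow the empty configuration; $A$ is the value on a point. For example:

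\noindent$\bullet$ $A=\{0,1\}$ gives distinct points, and $A=\{a:\min a_j=0\}$ gives Segal's divisor spaces.\\
$\bullet$ If $A$ is the set of squares, then $P^d(\mathbb C)$ consists of the monic polynomials of degree $d$ all of whose roots have square multiplicity.

The components of $P(M)$ form a commutative monoid $\Pi$ that does not depend on $M$. It is generated by the {\em atoms}, the labels that are not sums of two or more labels. If there are finitely many atoms, let $\sigma\in\Pi$ be their sum, and say that $\alpha\in\Pi$ has {\em depth at least $N$} if $\alpha\in N\sigma+\Pi$. Scanning maps the component $P_\alpha(M)$ to a component $\Gamma_\alpha(M)$ of the space of compactly supported sections of a bundle with fiber $X=P(S^n,\infty)$.

Call a map {\em $m$-acyclic} if its relative homology vanishes in degrees $\leq m$ for every local system on the target. Call it {\em homologically $m$-connected} if this holds for constant coefficients.

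\stat{Main Theorem 1.1}{Suppose that $\Pi$ is finitely generated and cancellative. For every $m$ there is an $N$, depending only on $A$, $n$ and $m$, such that scanning
$$S:P_\alpha(M)\longrightarrow\Gamma_\alpha(M)$$
is $m$-acyclic for every manifold $M$ and every $\alpha$ of depth at least $N$. If $\pi_1P_\alpha(\R^n)$ is abelian for all sufficiently deep $\alpha$, then $N$ can be chosen so that $S$ is $m$-connected.}

The condition on $\pi_1$ is necessary for the last conclusion when $m\geq 2$, as the case $M=\R^n$ shows. The hypothesis on $\Pi$ holds for every finitely generated submonoid $A$, and for every $A\subset\N-\{1\}$ that contains $0,2,3,6$. It also holds for {\em every} $A$ that contains the unit vectors $e_1,\ldots,e_k$. In that case $\Pi=\N^k$, and the range can be made explicit.

A {\em gauge} for $A$ is a function $f:\N\to\N$ with $f(0)=0$, $f(1)\geq2$ and $f(p+q)\geq f(p)+f(q)$, which satisfies:

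\noindent{\bf(G)} If $m\geq1$ and $a$ is a label with $\max_ja_j>f(m+1)$, then there is a label $a'\neq a$ with $\min(a_j,f(m))\leq a'_j\leq a_j$ for all $j$.

\stat{Theorem 1.2}{Suppose that $e_1,\ldots,e_k\in A$. Then $A$ has gauges, with any prescribed value $f(1)\geq2$. If $f$ is a gauge and $\min_jd_j\geq f(m)$, then $S:P^d(M)\to\Gamma_d(M)$ is homologically $m$-connected for every manifold $M$. If $f(1)\geq3$, it is $m$-acyclic.}

With one color, the number of available labels limits the range, and for a large class of sets it determines the range. Let $\nu(d)$ be the number of labels $\leq d$. Let $\rho_n(d)$ be the largest $m$ such that $S:P^d(M)\to\Gamma_d(M)$ is $m$-connected for all $n$-manifolds $M$.

\stat{Theorem 1.3}{Let $A\subset\N$ be infinite and contain $0$ and $1$. Then $\rho_n(d)\to\infty$, and the following hold for $d\geq1$.\\
(a) $\rho_n(d)<n(\nu(d)+1)$.\\
(b) Suppose that $A=\{0,1,b_1,b_2,\ldots\}$ with $b_1\geq4$ and $b_{p+q}\geq b_p+b_q$. Then $\rho_n(d)\geq2\nu(d)-2$. If neither $d-1$ nor $d$ lies in $A$, then $\rho_n(d)\geq2\nu(d)-1$ and
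$$\rho_2(d)=2\nu(d)-1,$$
this value being attained on $\R^2$.}

\noindent{\bf Corollaries and Examples}:\\
$\bullet$ (A Dold--Thom theorem.) For any $A$ as in 1.3, we have $\pi_iP^d(M)\cong H_i(M;\Z)$ for $1\leq i<\rho_n(d)$.\\
$\bullet$ Suppose that $d-1$ and $d$ are not squares. The space of monic polynomials of degree $d$ whose root multiplicities are all squares is $(2\lfloor\sqrt d\rfloor-2)$-connected, and no more.\\
$\bullet$ If the labels are the powers of $4$, the range has order $\log d$ in every dimension. By (a), sparser sets make it grow as slowly as one likes.\\
$\bullet$ If $A$ is closed downwards and contains the $e_j$, then $f(m)=2m$ is a gauge. If $k=1$, $1\in A$, and consecutive elements of $A$ differ by at most $g\geq2$, then $f(m)=gm$ is a gauge.

\stat{Theorem 1.4}{(a) For $A=\{0,2,3,9\}$, the monoid $\Pi$ is finitely generated but not cancellative. There are arbitrarily deep $\alpha$ for which $S:P_\alpha(\R^n)\to\Gamma_\alpha(\R^n)$ is not an isomorphism on $H_2$.\\
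(b) For $A=\{0\}\cup\{(1,j):j\in\N\}$, the monoid $\Pi$ is cancellative but not finitely generated. On $\R^n$, scanning is not onto on $H_1$ for any $\alpha$.}

The main new step is Theorem 4.3: the links of the labels become highly connected, however the labels are chosen. The reason is that each label kills all the homology in its own multidegree, and a Noetherian module can be killed only finitely often.

Several of the other ideas are borrowed. Comparing stabilization maps stratum by stratum goes back to Arnold and Segal [S2]; see also [KMT]. The relation between stability and finiteness of the cells of an $E_n$-algebra is from [KM2]. The handle induction descends from [McD]. Noetherianity over the ring of components was used for Hurwitz spaces in [BM].

\noindent{\sc Remark} 1.5: We do not treat the quotient functors of [K]. Those listed in the introduction of [K] have a group of components, which is the situation covered by [Sa] and [L]. We do not claim that the hypothesis of 1.1 is necessary for each individual $A$, nor that gauges give the best range outside the case 1.3(b).

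\sect{\S2 Components and Scanning}

Let $\Pi$ be the commutative monoid with a generator $[a]$ for each label, and a relation $[a]=[a_1]+\cdots+[a_j]$ whenever a label $a$ is the sum of labels $a_1,\ldots,a_j$. Under a small perturbation particles can only move and split, so the class $[\zeta]\in\Pi$ of a configuration is locally constant. Each relation is realized by a collision, and particles can move past each other because $n\geq2$. Hence $\pi_0P(M)=\Pi$.

The classes of the atoms are the indecomposable elements of $\Pi$. So $\Pi$ is finitely generated exactly when there are finitely many atoms. We write $\hat\Pi$ for the group completion, and $|a|=\sum a_j$ for the {\em weight} of $a$.

For $B\subset T$ closed, let $P(T,B)$ be the subspace of $SP^\infty(T/B)^k$ where the multiplicities at points of $T-B$ lie in $A$. Thus particles disappear in $B$. The space $X=P(S^n,\infty)$ carries an action of $O(n)$. Let $\Gamma(M)$ be the space of compactly supported sections of the associated bundle over $M$.

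Choose a complete metric on $M$ and a bounded continuous radius function smaller than the injectivity radius. The section $S\zeta$ assigns to $x$ the part of $\zeta$ in the ball about $x$, carried to $T_xM\cup\infty$ by the inverse of the exponential map and a radial stretch. Up to homotopy, $S$ does not depend on these choices. Put
$$R=P(\R^n),\qquad G=\Gamma(\R^n)=\Omega^nX.$$
We quote three results.

\stat{Theorem 2.1 {\rm([K, Proposition 9.1])}}{(a) Let $T=D^q\times\R^{n-q}$ with $1\leq q\leq n$, and let $Z=0\times\R^{n-q}$. Scanning at the points of $Z$ is a weak equivalence $P(T,\partial T)\to\Omega^{n-q}X$.\\
(b) Scanning induces an isomorphism $H_*(R)[\Pi^{-1}]\cong H_*(G)$.}

In [K], part (b) is phrased using a telescope of stabilization maps, which is to be read as involving every atom infinitely often.

By 2.1, $X$ is $(n-1)$-connected and $\pi_nX=\hat\Pi$. This group is generated by the equivariant maps $S^n\to X$, $v\mapsto a\cdot v$, so $O(n)$ acts on it by the determinant. Obstruction theory and Poincar\'e duality then give a degree $\pi_0\Gamma(M)\cong\hat\Pi$. The degree is additive on sections with disjoint supports and is unchanged by open embeddings. The degree of $S\zeta$ is the image of $[\zeta]$.

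When the atoms $s_1,\ldots,s_r$ are finite in number, define $t_j:R\to R$ by adding a particle labelled $s_j$ at the point $(x-1,0,\ldots,0)$. Here $x$ is the least first coordinate of a particle already present, or $0$ if there is none. Under $S$, the map $t_j$ corresponds up to homotopy to a translation of $G$. Put $t=t_1\cdots t_r$.

The space $R$ is equivalent to a homotopy commutative monoid, and 2.1(b) identifies $G$ with $\Omega BR$. The acyclic form of the group completion theorem therefore reads as follows.

\stat{Theorem 2.2 {\rm([RW], [MP])}}{For $\gamma\in\Pi$ and any local system $\cL$ on $G_\gamma$, scanning induces an isomorphism
$$\varinjlim_N H_*(R_{\gamma+N\sigma};\cL)\cong H_*(G_\gamma;\cL).$$
The limit is taken along $t$, and components of $G$ are identified by translation.}

\stat{Theorem 2.3 {\rm([Kr, Theorem D]; see also [S2])}}{Let $V$ be the interior of a connected manifold of dimension $\geq2$ with nonempty boundary, and let $C_u(V)$ be the space of $u$ distinct unordered points in $V$. The relative homology $H_p(C_u(V),C_{u-1}(V);\mathcal A)$ of the stabilization map vanishes if $u>2p$ and $\mathcal A$ is constant. It also vanishes if $u>3p$ and $\mathcal A$ has abelian monodromy.}

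\sect{\S3 Links and Strata}

If $a$ is a label, then $R^a$ {\em is contractible}: shrink every configuration to the origin. The {\em link} $L_a\subset R^a$ is the open set of configurations with at least two particles. Put
$$c(a)=\min\{i:H_i(R^a,L_a;\Z)\neq0\}\in\N\cup\{\infty\}.$$
Thus $c(a)=0$ exactly when $a$ is an atom. Let $K_a\subset R^a$ consist of the configurations with center of mass $0$. It is a cone, and $(R^a,L_a)\cong\R^n\times(K_a,K_a-\text{vertex})$.

For a finite multiset $\lambda$ of labels, the {\em stratum} $C_\lambda\subset R$ consists of the configurations whose labels are exactly $\lambda$. Set
$$c(\lambda)=\sum_{a\in\lambda}c(a),\quad K_\lambda=\prod_{a\in\lambda}K_a,\quad J_\lambda=K_\lambda-\text{vertex},\quad \cN_i(\lambda)=H_i(K_\lambda,J_\lambda).$$
By the K\"unneth theorem, $\cN_i(\lambda)=0$ for $i<c(\lambda)$. These groups are finitely generated, since the spaces are semialgebraic.

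A configuration near $C_\lambda$ consists of small, well separated clusters, one for each member of $\lambda$. Replace each cluster by a single particle at its center of mass. This exhibits a neighborhood of $C_\lambda$ as a bundle over $C_\lambda$ with fiber $K_\lambda$, in which $C_\lambda$ is the section of vertices.

Suppose that $U\subset R$ is open, that $C=C_\lambda\cap U$ is closed in $U$, and that $\cL$ is a local system of free abelian groups on $U$. Excision and the Serre spectral sequence give
$$E^2_{p,i}=H_p(C;\cL\otimes\cN_i(\lambda))\ \Longrightarrow\ H_{p+i}(U,U-C;\cL).\leqno(3.1)$$
The monodromy of $\cN_i(\lambda)$ comes from permuting factors. It does not involve the atoms, for which $K_a$ is a point.

The spectral sequence is natural for inclusions of open sets, and has a relative version. The same holds for the maps $t_j$. Indeed, letting the new particle move in the half space to the left of the others extends $t_j$ to an open embedding $R\times\R^n\to R$ that respects strata.

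If $U'\subset U$ are open in $R^d$ and differ by a union of strata, we can add these strata to $U'$ one at a time, those with most particles first. Each set so obtained is open, and the stratum just added is closed in it.

For $\beta\in\Pi$ define
$$w(\beta)=\min\Big\{\sum_{a\in\lambda}(1+c(a)):\ \sum_{a\in\lambda}[a]=\beta\Big\}.$$
Then $w(0)=0$ and $w(\beta+\beta')\leq w(\beta)+w(\beta')$.

\stat{Lemma 3.2}{Let $Z\subset\R^n$ be a linear subspace of codimension $q\geq1$. Let $R'_\beta\subset R_\beta$ consist of the configurations not contained in $Z$. Then the pair $(R_\beta,R'_\beta)$ is $(w(\beta)-1)$-connected.}

\proof This is trivial for $\beta=0$. Otherwise the complement of $R'_\beta$ is a finite union of sets $C_\lambda(Z)$, consisting of the configurations of type $\lambda$ that lie in $Z$. Add these to $R'_\beta$ one at a time, as above.

Suppose that $\lambda$ has $j$ members. Projecting the centers of the clusters to $Z$ shows that $C_\lambda(Z)$ has a bundle neighborhood with fiber $\R^{qj}\times K_\lambda$. The complement of the vertex in this fiber is homotopy equivalent to the join $S^{qj-1}*J_\lambda$.

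If $J_\lambda$ is empty, the join is a sphere. If $J_\lambda$ is nonempty, the join is $(qj-1)$-connected. If $J_\lambda$ is connected, the join is simply connected and the Hurewicz theorem applies. In every case the join is $(qj+c(\lambda)-2)$-connected. So adding $C_\lambda(Z)$ is a cobase change of a $(qj+c(\lambda)-1)$-connected map. Finally, $qj+c(\lambda)\geq w(\beta)$.\za

Now suppose that the atoms are $s_1,\ldots,s_r$. Write the strata as $C_{\mu,u}$, where $\mu$ is the multiset of non-atomic labels and $u\in\N^r$ counts the atoms.

Order the multisets $\mu$ linearly, by increasing weight and, for equal weight, by decreasing cardinality. When a non-atomic particle splits, $\mu$ moves earlier in this order. The initial segments therefore filter $R$ by open sets, and the $t_j$ preserve this filtration. By (3.1), the relative homology of the step $\mu$ is computed from the groups
$$E_{p,i}(\mu)=\bigoplus_{u\in\N^r}H_p(C_{\mu,u};\cL\otimes\cN_i(\mu)),\qquad i\geq c(\mu).\leqno(3.3)$$

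\stat{Lemma 3.4}{Let $\cL$ be pulled back from $G$. The relative group
$$H_p(C_{\mu,u},C_{\mu,u-e_j};\cL\otimes\cN_i(\mu))$$
of the map $t_j$ vanishes if $u_j>3p$. It also vanishes if $u_j>2p$ and $\cL=\Z$.}

\proof Forgetting the particles labelled $s_j$ fibers both spaces over the configuration space of the remaining particles. On fibers, $t_j$ is the stabilization $C_{u_j-1}(V)\to C_{u_j}(V)$, where $V$ is $\R^n$ minus a finite set. On such a fiber $\cN_i(\mu)$ is constant, and $\cL$ is abelian because $G$ is an $H$-space. Apply 2.3 and the relative Serre spectral sequence.\za

\sect{\S4 The Noetherian Argument}

In this section there are finitely many atoms. Let $\Lambda$ be $\Z$ or the group ring $\Z[\pi_1G]$. Let $\cL$ be the corresponding local system of free $\Lambda$-modules of rank one on $G$, and pull it back to $R$.

Translations of $G$ preserve $\cL$ up to isomorphism, and on each component such an isomorphism is unique up to a unit of $\Lambda$. Choose these isomorphisms, compatibly on $R$ and $G$. Then $H_m(R;\cL)$, $H_m(G;\cL)$ and the groups (3.3) become modules over the free algebra $\Lambda\langle t_1,\ldots,t_r\rangle$.

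Homotopic maps act in the same way up to a unit. In particular, {\em two words in the $t_j$ with the same class in $\Pi$ agree up to a unit on each $H_m(R_\gamma;\cL)$.} Likewise $t_jt_l$ and $t_lt_j$ agree up to a unit on each summand of (3.3), since they are homotopic without moving the old particles.

\stat{Lemma 4.1}{Let $\Lambda$ be a commutative Noetherian ring, and let $V=\bigoplus_{u\in\N^r}V_u$ be a finitely generated graded $\Lambda\langle t_1,\ldots,t_r\rangle$-module. Suppose that on each $V_u$ the operators $t_jt_l$ and $t_lt_j$ agree up to a unit. Then $V$ is Noetherian, also as an ungraded module.}

\proof The lexicographically leading components of the elements of a submodule span a graded submodule. Two nested submodules with the same leading components are equal. So it suffices to consider graded submodules.

By induction on the number of generators, we may assume that $V$ is generated by one homogeneous element $v$. A graded submodule $U$ is then determined by the ideals $I_u=\{\lambda\in\Lambda:\lambda t_1^{u_1}\cdots t_r^{u_r}v\in U\}$. These satisfy $I_u\subset I_{u+e_j}$, so $\bigoplus_uI_ux^u$ is an ideal of $\Lambda[x_1,\ldots,x_r]$. Apply Hilbert's basis theorem.\za

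\stat{Proposition 4.2}{If $\Lambda$ is Noetherian and only finitely many labels have $c(a)\leq m$, then $H_m(R;\cL)$ is a Noetherian module.}

\proof Non-atomic labels have $c(a)\geq1$, so only finitely many $\mu$ have $c(\mu)\leq m$. Hence $H_m(R;\cL)$ has a finite filtration whose quotients are subquotients of modules $E_{p,i}(\mu)$.

By 3.4, $E_{p,i}(\mu)$ is generated by the summands with all $u_j\leq3p$. Each of these is finitely generated over $\Lambda$, because $C_{\mu,u}$ has the homotopy type of a finite complex. Now apply 4.1.\za

\stat{Theorem 4.3}{If there are finitely many atoms, then for each $m$ only finitely many labels have $c(a)\leq m$.}

\proof For $m=0$ this is the hypothesis. Assume it for $m$, and choose $h$ so that every label with $c(a)\leq m$ has weight at most $h$. Let $A'=\{a\in A:|a|\leq h\}$ and $F=P_{A'}(\R^n)$. The set $A'$ has the same atoms as $A$, and its labels have the same links.

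By 4.2, $H_m(F;\Z)$ is Noetherian. Consider the submodule generated by the reduced groups $\tilde H_m(F^a)$, where $a$ runs over the labels of $A$ of weight $>h$. It is generated by the groups with $a$ in some finite set $B$ of such labels.

Let $a\notin B$ be a label of weight $>h$. Every class in $\tilde H_m(F^a)$ is a sum of stabilizations of classes in groups $\tilde H_m(F^b)$ with $b\in B$. Such a stabilization $F^b\to F^a\subset L_a$ adds at least one particle. It therefore extends to a map $R^b\to L_a$, and $R^b$ is contractible. So the map
$$\tilde H_m(F^a)\longrightarrow\tilde H_m(L_a)$$
is zero.

This map is also onto. Indeed $F^a$ is open in $L_a$, and its complement is a union of strata containing a label of weight $>h$. These strata have $c(\lambda)>m$, so $H_m(L_a,F^a)=0$ by (3.1).

Thus $H_{m+1}(R^a,L_a)=\tilde H_m(L_a)=0$. Since $c(a)>m$, we conclude that $c(a)>m+1$.\za

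\stat{Proposition 4.4}{Theorem 1.1 holds for $M=\R^n$.}

\proof By 4.2 and 4.3, $H_1(R;\Z)$ is finitely generated over the $t_j$. By 2.1(b), the translates to $G_0$ of the images of these generators generate $H_1(G_0)=\pi_1G$. So $\Lambda=\Z[\pi_1G]$ is Noetherian, and $H_i(R;\cL)$ is a Noetherian module for every $i$.

Consider $S_*:H_i(R;\cL)\to H_i(G;\cL)$. The $t_j$ act invertibly on the target. By 2.2, every element of the kernel is killed by a power of $t$, and every element of the target is carried into the image by a power of $t$.

Choose finitely many homogeneous generators $v_l$ of the kernel, of classes $\beta_l\in\Pi$, and an $N_0$ with $t^{N_0}v_l=0$ for all $l$. Choose finitely many homogeneous generators $v'_l$ of $H_i(R;\cL)$, of classes $\beta'_l$. Let $\gamma$ be deep enough that $\gamma\in\beta_l+N_0\sigma+\Pi$ and $\gamma\in\beta'_l+\Pi$ for all $l$.

In class $\gamma$, the kernel is spanned by elements $\omega v_l$, where $\omega$ is a word with $[\omega]+\beta_l=\gamma$. By cancellation, $[\omega]\in N_0\sigma+\Pi$. So $\omega v_l$ is a unit times $\omega't^{N_0}v_l=0$, for some word $\omega'$. Hence $S_*$ is injective in class $\gamma$.

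Given $y\in H_i(G_\gamma;\cL)$, write $t^Ny$ as the image of a $\Lambda$-linear combination of elements $\omega v'_l$ of class $\gamma+N\sigma$. By cancellation, $[\omega]\in N\sigma+\Pi$. So each $\omega v'_l$ is a unit times $t^N\omega'v'_l$. Since $t$ is invertible on the target, $y$ lies in the image.

It follows that $H_i(G_\gamma,R_\gamma;\Lambda)=0$ for $i\leq m$ and all sufficiently deep $\gamma$. These groups are the homology of a complex of free $\Lambda$-modules, so the same vanishing holds for every local system.

For the last assertion we may take $m\geq2$. Then $S$ is an isomorphism on $H_1$, and hence on $\pi_1$ if $\pi_1R_\gamma$ is abelian. The Hurewicz theorem for the universal covers shows that $S$ is $m$-connected.\za

\sect{\S5 Attaching Handles}

Assume that $\Pi$ is cancellative, and put $P_\gamma=\emptyset$ for $\gamma\in\hat\Pi-\Pi$. Fix one of the three notions: $m$-connected, $m$-acyclic, or homologically $m$-connected. Each is preserved by composition, homotopy cobase change and increasing open unions. Let $\kappa(M,\gamma)\geq-1$ be the connectivity, in this sense, of $S:P_\gamma(M)\to\Gamma_\gamma(M)$.

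\stat{Lemma 5.1}{Let the manifold $W$ contain a closed subset
$$T=\{(x,z)\in\R^q\times\R^{n-q}:|x|\leq2\},\qquad 1\leq q\leq n.$$
Let $Z=\{x=0\}$, and suppose that $W'=W-Z$ is connected. Then
$$\kappa(W,\alpha)\geq\min_{\beta\in\Pi}\big(w(\beta)+\kappa(W',\alpha-\beta)\big).$$}

\proof Use a complete metric that is Euclidean on $T$. Use a scanning radius that is at most $1/8$, and equal to $1/8$ where $|x|\leq1$. For $0<\theta<2$, let $W_\theta$ be the complement in $W$ of $\{|x|\leq\theta\}$. Its inclusion in $W'$ is isotopic to a diffeomorphism.

Put $Y=P(T,\partial T)$. Restriction to $Z$ is a Serre fibration $\Gamma(W)\to\Omega^{n-q}X$. Pull it back along the weak equivalence of 2.1(a), obtaining a fibration $E\to Y$ with $E\simeq\Gamma(W)$. Scanning factors through a map $P(W)\to E$ over $Y$, and it suffices to study this map.

For $b\geq0$, let $O_b\subset Y$ consist of those $\eta$ for which some $\theta\in(0,1)$ has the following properties: no particle lies on $|x|=\theta$, and the total weight in $|x|<\theta$ is $b$. This set is open. The {\em inner part} of $\eta$, its part in $|x|<\theta$, does not depend on $\theta$ and varies continuously on $O_b$.

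The open set $Y_b=O_0\cup\cdots\cup O_b$ consists of the configurations with weight at most $b$ on $Z$. The intersection $O'_b=O_b\cap Y_{b-1}$ consists of the points of $O_b$ whose inner part is not contained in $Z$. Let $P_b$ and $E_b$ be the preimages of $Y_b$ in $P(W)$ and $E$, with $P_{-1}=E_{-1}=\emptyset$.

Let $Q$ be the space of configurations of weight $b$ in $\{|x|<1/4\}$, and let $Q'\subset Q$ consist of those not contained in $Z$. Thus $(Q,Q')\cong\coprod_{|\beta|=b}(R_\beta,R'_\beta)$. We claim that the following are weak equivalences of pairs:
\begin{align*}
(Q,Q')&\longrightarrow(O_b,O'_b),\\
(Q,Q')\times P(W_{3/4})&\longrightarrow P(W)|_{(O_b,O'_b)},&(\eta,\zeta)&\mapsto\eta+\zeta,\\
(Q,Q')\times\Gamma(W_{1/2})&\longrightarrow E|_{(O_b,O'_b)},&(\eta,g)&\mapsto(\eta,S\eta\sqcup g).
\end{align*}

For the first two, multiply the $x$-coordinates of the inner particles by a factor going from $1$ to $1/4$. Then move the other particles radially outwards, until they disappear in the first case and until they lie in $W_{3/4}$ in the second. No collisions occur, and all the subspaces involved are preserved.

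The third map is defined because $S\eta$ is supported in $|x|\leq3/8$. It is a map of fibrations covering the first. It is an equivalence on fibers, because prescribing a section on $Z$ is homotopically the same as prescribing it on $\{|x|\leq1/2\}$. This proves the claim.

Since $S(\eta+\zeta)=S\eta\sqcup S\zeta$, the map $P(W)\to E$ corresponds under these equivalences to the identity of $(Q,Q')$ times $S:P(W_{3/4})\to\Gamma(W_{1/2})$. The latter is a model for scanning on $W'$.

The open cover $Y_b=Y_{b-1}\cup O_b$ expresses $P_b$ and $E_b$ as homotopy pushouts. Hence $P_b\to E_b$ factors as a cobase change of $P_{b-1}\to E_{b-1}$, followed by a cobase change of the pushout product of $Q'\to Q$ with scanning on $W'$.

In total degree $\alpha$, this pushout product is the disjoint union, over $|\beta|=b$, of the pushout products of
$$R'_\beta\to R_\beta\qquad\text{and}\qquad P_{\alpha-\beta}(W')\to\Gamma_{\alpha-\beta}(W').$$
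By 3.2, $R_\beta$ is obtained from $R'_\beta$, up to weak equivalence, by attaching cells of dimension $\geq w(\beta)$. Arguing cell by cell, the pushout product has connectivity at least $w(\beta)+\kappa(W',\alpha-\beta)$, in each of the three senses. The lemma follows by induction on $b$ and passage to the union.\za

\stat{Proposition 5.2}{For every manifold $M$,
$$\kappa(M,\alpha)\geq\min_{\beta\in\Pi}\big(w(\beta)+\kappa(\R^n,\alpha-\beta)\big).$$}

\proof First let $M$ be the interior of a compact manifold, possibly closed. Choose a handle decomposition with a single $0$-handle. Removing the cocore of the last handle from the interior gives the interior of the previous stage, so 5.1 applies to every handle of positive index. Induct on the number of handles, using the subadditivity of $w$.

A general $M$ is an increasing union of such manifolds. The bound does not depend on the manifold, and compact families of configurations or sections are supported in a finite stage. So the bound passes to the union.\za

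\sect{\S6 Proof of Theorems 1.1 and 1.2}

\noindent{\bf\S6.1 The Main Theorem}: By 4.3, only finitely many $\beta$ have $w(\beta)\leq m$. Choose $N_1$ so that $N_1\sigma\in\beta+\Pi$ for all of them. By 4.4, choose $N_2$ so that $\kappa(\R^n,\gamma)\geq m$ whenever $\gamma$ has depth at least $N_2$.

Let $\alpha$ have depth at least $N_1+N_2$. The terms of 5.2 with $w(\beta)\leq m$ are at least $m$, because $\alpha-\beta$ has depth at least $N_2$. The other terms are at least $m$ because $\kappa\geq-1$. Hence $\kappa(M,\alpha)\geq m$. This argument applies both to acyclicity and to connectivity.\za

\noindent{\bf\S6.2 The Explicit Range}: Now suppose that $e_1,\ldots,e_k\in A$. These are the atoms, and $\Pi=\N^k$.

To construct a gauge, suppose that $f(0),\ldots,f(m)$ have been chosen, with $m\geq1$. Sort the labels into finitely many classes according to the vector $(\min(a_j,f(m)))_j$. By Dickson's lemma, each class has finitely many elements that are minimal for the coordinatewise order. Choose $f(m+1)$ at least as large as all their coordinates and all the sums $f(p)+f(m+1-p)$ with $1\leq p\leq m$. A label with a coordinate greater than $f(m+1)$ is then not minimal in its class, which gives (G).

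Fix a gauge $f$, and put $f(\infty)=\infty$. Note that $f$ is increasing and that $f(p)\geq pf(1)$. Consider the condition
$$\max_ja_j\leq f(c(a))\quad\text{for every non-atomic label }a.\leqno(6.1)$$

\stat{Lemma 6.2}{Suppose that a set of labels containing the $e_j$ satisfies (6.1). Then the relative group $H_m(R^d,R^{d-e_j};\cL)$ of $t_j$ vanishes for $d_j>f(m)$. Here $\cL=\Z$, or $f(1)\geq3$ and $\cL=\Z[\pi_1G]$.}

\proof Use the relative form of (3.3). By 3.4, a stratum $C_{\mu,u}$ can contribute in bidegree $(p,i)$, with $p+i=m$, only if $u_j\leq f(p)$ and $c(\mu)\leq i$. In that case
$$d_j=u_j+\sum_{a\in\mu}a_j\leq f(p)+\sum_{a\in\mu}f(c(a))\leq f(m).$$
This contradicts $d_j>f(m)$.\za

\stat{Lemma 6.3}{The set $A$ satisfies (6.1).}

\proof We induct on the weight of the non-atomic label $a$. Let $A'=\{b\in A:|b|<|a|\}$ and $F=P_{A'}(\R^n)$. Then $L_a=F^a$, and $A'$ satisfies (6.1) by induction.

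Since $L_a$ is nonempty and connected, $c(a)\geq2$. We may assume that $c(a)=m+1$ is finite, so that $m\geq1$ and $H_m(L_a)\neq0$.

Suppose that $\max_ja_j>f(m+1)$, and take $a'$ as in (G). Passing from $a'$ to $a$ increases only coordinates that are already at least $f(m)$. By 6.2 applied to $A'$, the map $H_m(F^{a'})\to H_m(F^a)$ is onto. But $F^{a'}=R^{a'}$ is contractible, which is a contradiction.\za

We can now prove 1.2. If $\min_jd_j\geq f(m)$, then by 6.2 every further stabilization of $R^d$ has vanishing relative homology in degrees $\leq m$. By 2.2, so does $R^d\to G_d$. Thus $\kappa(\R^n,d)\geq m$ in the homological sense, and in the acyclic sense if $f(1)\geq3$.

Every label satisfies $a_j\leq f(1+c(a))$. Superadditivity gives $\beta_j\leq f(w(\beta))$ for all $\beta$. If $w(\beta)\leq m$, then
$$d_j-\beta_j\geq f(m)-f(w(\beta))\geq f(m-w(\beta)),\leqno(6.4)$$
and so $w(\beta)+\kappa(\R^n,d-\beta)\geq m$. Proposition 5.2 completes the proof.\za

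\sect{\S7 One Color and the Exact Range}

In this section $k=1$ and $1\in A$.

\stat{Lemma 7.1}{If $A$ is infinite, then $X\simeq K(\Z,n)$. For any gauge $f$, we have $\rho_n(d)\geq m$ whenever $d\geq f(m)$.}

\proof The space $R^a$ is contractible for arbitrarily large $a$. By 2.1(b), the components of $G$ are acyclic. Since $G$ is an $H$-space they are weakly contractible, and so $X\simeq K(\Z,n)$.

Let $a$ be the least label greater than $1$. Condition (G) with $m=1$ forces $a\leq f(2)$. We claim that $R^d$ is simply connected for $d\geq a$.

Every stratum other than $C_d(\R^n)$ has $c(\lambda)\geq2$, so its $J_\lambda$ is nonempty and connected. Hence $\pi_1C_d(\R^n)\to\pi_1R^d$ is onto. The source is a braid group or a symmetric group, and is normally generated by the half twist of two particles. This twist can be performed inside a ball containing exactly $a$ particles. It is trivial in $R^d$ because $R^a$ is contractible. This proves the claim.

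By 1.2 and the Hurewicz theorem, $R^d\to G_d\simeq*$ is $m$-connected for $d\geq f(m)$. (For $m\leq1$ this only says that $R^d$ is connected.) Now use (6.4) and 5.2, in the homotopical sense.\za

In particular $\rho_n(d)\to\infty$. Since $X\simeq K(\Z,n)$, the group $\pi_i\Gamma_d(M)$ is $H^{n-i}_c(M)$ with orientation-twisted coefficients, and this is $H_i(M;\Z)$. The Dold--Thom corollary in \S1 follows.

\stat{Lemma 7.2}{If $A$ is finite and has $\nu$ labels, then every product of $\nu+1$ cohomology classes of positive degree on $X$ vanishes.}

\proof For $a\in A$, including $a=0$, let $U_a\subset X$ consist of the configurations for which some sphere about the origin misses all the particles and encloses weight $a$. These $\nu+1$ sets are open. They cover $X$, because a configuration lies in $U_a$ when $a$ is its multiplicity at the origin.

Shrinking the inner part to the origin and pushing the outer part to infinity contracts $U_a$ to a point. The usual cup length bound now applies.\za

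\noindent{\sc Proof of} 1.3(a): Take $M=S^n$. Evaluation at a point is a fibration $\Gamma_d(S^n)\to X$ with fiber equivalent to $G_d\simeq*$. So $\Gamma_d(S^n)\simeq K(\Z,n)$.

The composite $P^d(S^n)\to X$ factors through the corresponding space for the finite set $A\cap[0,d]$. By 7.2, it kills $\iota^{\nu(d)+1}$, where $\iota$ generates $H^n(K(\Z,n);\mathbb F_2)$. All powers of $\iota$ are nonzero. Hence $S^*$ is not injective in degree $n(\nu(d)+1)$, and $S$ is not $n(\nu(d)+1)$-connected.\za

\noindent{\sc Proof of} 1.3(b): Put $b_0=0$, and define
$$f(2l)=b_l,\qquad f(2l+1)=b_l+2.$$
This function is superadditive. The only case that needs $b_1\geq4$ is the inequality $b_p+b_q+4\leq b_{p+q+1}$. It satisfies (G), with $a'=b_l$ for $m=2l$ and $a'=b_{l+1}$ for $m=2l+1$.

If $b_l\leq d<b_{l+1}$ and $d\geq1$, then $\nu(d)=l+1$. If moreover neither $d-1$ nor $d$ lies in $A$, then $d\geq b_l+2$. So both lower bounds follow from 7.1.

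Now let $n=2$ and $b_l+2\leq d<b_{l+1}$. Put $A'=\{0,1,b_1,\ldots,b_l\}$, and let $X'$ be its scanning fiber. The space $R^d$ is the same for $A$ and $A'$, and $f$ is also a gauge for $A'$.

The space $X'$ is simply connected, with $\pi_2X'=\Z$. By 7.2, the generator of $H^2(X')$ has vanishing $(l+2)$-nd power. So the map $X'\to K(\Z,2)$ that classifies it is not $(2l+4)$-connected. Hence $\pi_iX'\neq0$ for some $3\leq i\leq2l+3$.

The components of the $H$-space $\Omega^2X'$ therefore have nonzero homology in some degree between $1$ and $2l+1$. By 1.2 for $A'$, the homology of $R^d$ maps onto this homology. So $R^d$ is not $(2l+1)$-connected. For $A$ itself we have $G_d\simeq*$, so $R^d\to G_d$ is not $(2l+2)$-connected. Thus $\rho_2(d)=2l+1=2\nu(d)-1$.\za

\sect{\S8 Two Counterexamples}

\noindent{\sc Proof of} 1.4(a): Let $A=\{0,2,3,9\}$, and put $x=[2]$ and $y=[3]$. The decompositions $9=2+2+2+3=3+3+3$ give
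$$\Pi=\langle x,y\mid 3x+y=3y\rangle .$$
This monoid is not cancellative, since $3x\neq2y$.

Call a particle {\em odd} if its label is $3$ or $9$. For $d\geq5$, the configurations of degree $d$ that contain an odd particle form a single component $\alpha_d$. Its depth tends to infinity with $d$. For odd $d$ it is all of $R^d$.

We show that for odd $d\geq15$, adding a particle labelled $3$ does not give a surjection
$$H_2(R_{\alpha_{d-3}})\longrightarrow H_2(R^d).\leqno(8.1)$$
Translations of $G$ are equivalences. It will follow that scanning cannot be an isomorphism on $H_2$ for both $\alpha_{d-3}$ and $\alpha_d$.

Let $U\subset R^d$ be the open set of configurations with at least three odd particles. A configuration in $\alpha_{d-3}$ has a positive even number of odd particles. So (8.1) factors through $H_2(U)$.

Let $Q\subset U$ consist of the configurations with exactly three odd particles, all labelled $3$, whose diameter is less than a tenth of their distance from the other particles. Let $O$ be the union of $Q$ and the set of configurations with exactly one odd particle. Then $O$ is open, $R^d=O\cup U$, and $O\cap U=Q$.

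A point of $Q$ has $(d-9)/2\geq3$ particles labelled $2$. Let $\tau$ be a loop in $Q$ that exchanges two of them by a half twist, inside a small ball $B$ far from everything else. In $Q$ the particles labelled $2$ never collide, so the sign of their permutation shows that $[\tau]\neq0$ in $H_1(Q)$.

The loop $\tau$ is null-homotopic in $U$. To see this, move a third $2$ and one of the $3$'s into $B$. The contents of $B$ now have weight $9$, and can be shrunk to a single particle. There are three odd particles throughout.

The loop $\tau$ is also null-homotopic in $O$. First merge the three $3$'s into a $9$, and split this as $3+2+2+2$. Then move the $3$ and one of the new $2$'s into $B$, and shrink as before. After the merger there is only one odd particle.

By the Mayer--Vietoris sequence, $[\tau]$ is the boundary of a class in $H_2(R^d)$. Since $[\tau]\neq0$, that class does not come from $H_2(U)$. So (8.1) is not onto.\za

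\noindent{\sc Proof of} 1.4(b): Every label $(1,j)$ is an atom. So $\Pi$ is free on infinitely many generators, and no two particles can collide. For each $j$, take the sign of the permutation of the particles labelled $(1,j)$. By 2.1(b), these signs give a surjection $H_1(G_\alpha)\to\bigoplus_j\Z/2$. On the other hand, each $H_1(R_\alpha)$ is finitely generated.\za

\end{document}
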